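# A short proof of the universal coefficient theorem for filtrated K-theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Meyer and Nest proved that filtrated K-theory satisfies a universal coefficient theorem, and is a complete invariant, for bootstrap C\*-algebras with a finite chain of ideals. We give a short proof, including the description of the range of the invariant. The proof never computes the category of natural transformations over which the invariant is a module. Instead, it splits a sequence of free abelian groups into intervals. We also give a short verification of Meyer and Nest's four-point counterexample.

## 1. The theorem

All C\*-algebras are separable. Let $X$ be a finite space whose open sets form a chain $\emptyset=U_0\subsetneq U_1\subsetneq\dots\subsetneq U_n=X$. A C\*-algebra over $X$ amounts to a C\*-algebra $A$ with ideals
$$0=A_0\subseteq A_1\subseteq\dots\subseteq A_n=A,\qquad A_k=A(U_k).$$
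Let $\mathfrak{KK}(X)$ be Kirchberg's Kasparov category over $X$, and let $\mathcal B(X)$ be its bootstrap class (see §2).

The non-empty locally closed subsets of $X$ are the sets $U_j\setminus U_i$. They give functors on $\mathfrak{KK}(X)$,
$$F_{ij}(A)=K_*(A_j/A_i),\qquad 0\le i<j\le n .$$
Let $\mathcal{NT}$ be the $\mathbb Z/2$-graded category of these functors and *all* natural transformations between them, compatible with suspension as usual. A *module* $M=(M_{ij})$ is a grading-preserving additive functor from $\mathcal{NT}$ to countable $\mathbb Z/2$-graded abelian groups. Hom and Ext are taken in the abelian category of modules, and $M[1]$ is the degree shift of $M$. The *filtrated K-theory* of $A$ is the module $\mathrm{FK}(A)=(F_{ij}(A))$.

For $i<j<k$, the six-term sequence consists of natural transformations $F_{ij}\to F_{ik}\to F_{jk}\xrightarrow{\partial}F_{ij}$, with $\partial$ odd. A module is *exact* if it takes all these cyclic sequences to exact sequences. Thus $\mathrm{FK}(A)$ is always exact.

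**Theorem A** (Meyer–Nest [MN2, Theorem 1.1 and §4.5]).

1. *For $A\in\mathcal B(X)$ and every C\*-algebra $B$ over $X$, there is a natural exact sequence*
$$0\to \operatorname{Ext}^1\bigl(\mathrm{FK}(A)[*+1],\mathrm{FK}(B)\bigr)\to KK_*(X;A,B)\xrightarrow{\mathrm{FK}}\operatorname{Hom}\bigl(\mathrm{FK}(A)[*],\mathrm{FK}(B)\bigr)\to0 .$$
2. *For $A,B\in\mathcal B(X)$, every isomorphism $\mathrm{FK}(A)\cong\mathrm{FK}(B)$ lifts to a $KK(X)$-equivalence.*
3. *A module is isomorphic to $\mathrm{FK}(A)$ for some $A\in\mathcal B(X)$ if and only if it is exact.*

### Previous proofs

The universal coefficient theorem for $n=1$ is due to Rosenberg and Schochet [RS], for $n=2$ to Bonkat [Bo], and for $n=3$ to Restorff [Re]. I know of two proofs for general $n$.

Meyer and Nest [MN2] represent the functors $F_{ij}$ using the order complex of $X$, and compute all morphism groups and products in $\mathcal{NT}$. They then determine the radical of $\mathcal{NT}$ and its action on exact modules. Projective modules are characterised through Nakayama's lemma and a Tor criterion. Relative homological algebra in triangulated categories finishes the proof.

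Dell'Ambrogio, Stevenson and Šťovíček [DSS, §10] give a more conceptual proof. It starts from Meyer and Nest's computation of $\mathcal{NT}$. It shows that this category is 1-Gorenstein and "Gorenstein closed" in $\mathfrak{KK}(X)$, and applies a general theory of such subcategories.

The extensions to accordion spaces by Bentmann and Köhler [BK] and by Hashimoto [Ha] both reduce to the totally ordered case.

### What is new

The statement is known, and the contribution is the proof. As in [MN2], the crux is that an exact module consisting of free abelian groups is a free module. We observe that a basis of such a module can be read off from the single sequence
$$M_{01}\to M_{02}\to\dots\to M_{0n}.$$
This sequence splits into intervals, like a barcode in persistent homology. Each interval gives one generator, and the five lemma shows that these generators form a basis.

This removes the computation of $\mathcal{NT}$, on which both earlier proofs rest, together with all the ring theory built on it. We also need neither order complexes nor the machinery of homological ideals. The whole proof is §3. It uses the formal properties of $\mathfrak{KK}(X)$ listed in §2, elementary homological algebra, and the fact that subgroups of free abelian groups are free. No result of [MN2] or [DSS] is used.

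Section 4 records the usual consequence for purely infinite algebras. Section 5 reproves the counterexample [MN2, Theorem 1.2]. The enlarged invariant that [MN2, §5.1] builds for that four-point space is a separate result and is not treated here.

## 2. Standard facts

In this section $X$ is any finite space. Write $[A,B]=KK_0(X;A,B)$, and write $[A,B]_*$ for the graded group. For $x\in X$, let $V_x$ be the smallest open set containing $x$. Let $E_x$ be $\mathbb C$ placed at $x$, so that $E_x(U)=\mathbb C$ if $x\in U$ and $E_x(U)=0$ otherwise. We use two foundational facts from [MN1, §3].

**(F1)** The category $\mathfrak{KK}(X)$ is triangulated, with countable coproducts given by direct sums. The suspension satisfies $\Sigma^2\cong\mathrm{id}$. The exact triangles are those isomorphic to mapping cone triangles. For locally closed $Y$, the functor $A\mapsto K_*(A(Y))$ is defined on $\mathfrak{KK}(X)$. It is homological and preserves countable sums, since $A\mapsto A(Y)$ commutes with mapping cones and sums.

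**(F2)** The map $[E_x,B]_*\to K_*(B(V_x))$, $f\mapsto f_*[1]$, is bijective for every $B$.

By definition, $\mathcal B(X)$ is the localising subcategory generated by the objects $E_x$. This has the following immediate consequence.

**(F3)** *A morphism $f$ in $\mathcal B(X)$ is invertible if $\mathrm{FK}(f)$ is.*

Indeed, the cone $C$ of $f$ satisfies $[E_x,C]_*=0$ for all $x$, by (F1) and (F2). The objects $D$ with $[D,C]_*=0$ form a localising subcategory. It contains every $E_x$, hence it contains $C$. So $C\cong0$.

## 3. Proof of Theorem A

Let $X$ again be as in §1. For $1\le j\le n$, write $E_j$ for $E_x$ with $x\in U_j\setminus U_{j-1}$. Its $k$-th ideal is $0$ for $k<j$ and $\mathbb C$ for $k\ge j$.

### Step 1. Free modules

Put $R_{0j}=E_j$. For $1\le i<j\le n$, let $R_{ij}$ be the mapping cone of the identity map of $\mathbb C$, regarded as a morphism $\iota\colon E_j\to E_i$. Explicitly, $R_{ij}=C_0(0,1]$ with the ideals
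$$(R_{ij})_k=\begin{cases}0,&k<i,\\ C_0(0,1),& i\le k<j,\\ C_0(0,1],& j\le k.\end{cases}\tag{1}$$
All the $R_{ij}$ lie in $\mathcal B(X)$. In every case $(R_{ij})_j/(R_{ij})_i=\mathbb C$. Let $\xi_{ij}\in F_{ij}(R_{ij})$ be the class of its unit. For $i\ge1$, the element $\partial\xi_{ij}$ generates $K_1(C_0(0,1))\cong\mathbb Z$, because $C_0(0,1]$ is contractible.

**Lemma 1.** *The map $[R_{ij},B]_*\to F_{ij}(B)$, $f\mapsto f_*\xi_{ij}$, is bijective for every $B$.*

*Proof.* For $i=0$ this is (F2). Let $i\ge1$. The mapping cone triangle $\Sigma E_i\xrightarrow{u}R_{ij}\xrightarrow{v}E_j\xrightarrow{\iota}E_i$ gives the first of two exact rows:
$$\begin{array}{ccccccccc}
[E_i,B]&\to&[E_j,B]&\to&[R_{ij},B]&\to&[\Sigma E_i,B]&\to&[\Sigma E_j,B]\\
\downarrow&&\downarrow&&\downarrow&&\downarrow&&\downarrow\\
K_0(B_i)&\to&K_0(B_j)&\to&K_0(B_j/B_i)&\xrightarrow{\partial}&K_1(B_i)&\to&K_1(B_j).
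\end{array}$$
The vertical maps evaluate at $[1]$, $[1]$, $\xi_{ij}$, $\beta$, $\beta$ respectively, where $\beta$ is the generator $\partial\xi_{ij}$ of $K_1(C_0(0,1))$. The squares commute by naturality, since
$$\iota_*[1]=[1],\qquad v_*\xi_{ij}=[1],\qquad u_*\beta=\partial\xi_{ij},\qquad(\Sigma\iota)_*\beta=\beta.$$
The four outer vertical maps are bijective by (F2), so the five lemma applies. For odd degree, replace $B$ by $\Sigma B$. ∎

By Lemma 1 and the Yoneda lemma, $\tau\mapsto\tau(\xi_{ij})$ identifies the natural transformations $F_{ij}\to F_{kl}$ with $F_{kl}(R_{ij})$. So $\mathrm{FK}(R_{ij})$ is the representable module $\mathcal{NT}(F_{ij},-)$. In other words, it is freely generated by $\xi_{ij}$:

> For every module $M$ and every even $y\in M_{ij}$, there is a unique homomorphism $\mathrm{FK}(R_{ij})\to M$ with $\xi_{ij}\mapsto y$.

The same holds for odd $y$, with $\Sigma R_{ij}$ in place of $R_{ij}$.

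Call an object $P$ *elementary* if it is a countable direct sum of objects $R_{ij}$ and $\Sigma R_{ij}$. Call a module *free* if it is isomorphic to $\mathrm{FK}(P)$ for an elementary $P$. We record three properties.

**(a)** Free modules are projective, and every module is a quotient of a free module. This is immediate from the universal property above.

**(b)** For elementary $P$ and any $B$, the map $[P,B]\to\operatorname{Hom}(\mathrm{FK}(P),\mathrm{FK}(B))$ is bijective. Indeed, for $P=R_{ij}$, evaluation at $\xi_{ij}$ identifies both sides with $K_0(B_j/B_i)$. The claim passes to suspensions and sums.

**(c)** The groups of a free module are free abelian. Indeed, each subquotient $(R_{ij})_l/(R_{ij})_k$ is one of $0$, $\mathbb C$, $C_0(0,1)$ and $C_0(0,1]$.

### Step 2. Splitting a sequence of groups into intervals

Consider diagrams of abelian groups $G=(0=G_0\to G_1\to\dots\to G_n)$. For $1\le i<j\le n+1$, the *interval* $\mathbb Z[i,j)$ is the diagram with $\mathbb Z$ in the positions $i\le k<j$, identity maps between these, and $0$ elsewhere.

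**Lemma 2.** *If the cokernel of $G_i\to G_j$ is free for all $0\le i<j\le n$, then $G$ is a direct sum of intervals.*

*Proof.* We use induction on $n$, the case $n=0$ being trivial. Let $I_k$ and $N_k$ be the image and the kernel of $G_k\to G_n$. They form an exact sequence of diagrams $0\to N\to G\to I\to0$.

The group $I_k/I_{k-1}$ is free, being a subgroup of $G_n/I_{k-1}$. Lift a basis of it to a subset $S_k\subseteq G_k$. Then the images of $S_1,\dots,S_k$ together form a basis of $I_k$. Hence $I$ is a direct sum of intervals, with one copy of $\mathbb Z[k,n+1)$ for each element of $S_k$. Sending the generator of each interval to the corresponding element of $S_k$ defines a section of $G\to I$. Thus $G\cong I\oplus N$.

The summand $N$ inherits the hypothesis, and $N_n=0$. Apply the induction hypothesis to $N_0\to\dots\to N_{n-1}$. ∎

Over a field, such decompositions go back to Gabriel [Gr]. For finitely generated groups, Lemma 2 is due to Luo and Henselman-Petrusek [LH, Theorem 1]. Following Obayashi and Yoshiwaki [OY], they also relate its hypothesis to freeness of relative homology groups. We need groups of infinite rank, which the proof above allows.

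### Step 3. Each interval gives a generator

For a module $M$, write $M_k=M_{0k}$ and $M_0=0$. If $M$ is exact, then for $1\le i<j\le n$ we have an exact sequence
$$M_i\to M_j\to M_{ij}\xrightarrow{\ \partial\ }M_i\to M_j.\tag{2}$$

**Proposition 3.** *An exact module $M$ whose groups are free abelian is free.*

*Proof.* The cokernel of $M_i\to M_j$ embeds in $M_{ij}$, so it is free. Apply Lemma 2 in each of the two degrees to split $M_1\to\dots\to M_n$ into countably many intervals.

Consider one interval $\mathbb Z[i,j)$, with generator $x\in M_i$. We attach to it an object $R$ and a homomorphism $\mathrm{FK}(R)\to M$, suspending $R$ when the degree requires it.

- If $j=n+1$, take $R=R_{0i}$ and send $\xi_{0i}$ to $x$.
- If $j\le n$, then $x$ maps to $0$ in $M_j$. By (2), $x=\partial y$ for a homogeneous $y\in M_{ij}$. Take $R=R_{ij}$ and send $\xi_{ij}$ to $y$. Then $\partial\xi_{ij}$ goes to $x$.

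In the first case, the diagram $K_*(R_1)\to\dots\to K_*(R_n)$ is the interval $\mathbb Z[i,n+1)$ generated by $\xi_{0i}$. In the second case, by (1), it is the interval $\mathbb Z[i,j)$ generated by $\partial\xi_{ij}$. Either way, it is mapped isomorphically onto the chosen interval.

Summing over all intervals gives an elementary object $P$ and a homomorphism $\varphi\colon\mathrm{FK}(P)\to M$ whose components $\varphi_{0k}$ are all bijective. Both modules are exact. The five lemma applied to (2) shows that every $\varphi_{ij}$ is bijective. ∎

### Step 4. Conclusion

What remains is the classical argument by geometric resolutions.

Let $M$ be an exact module. By (a), there is a surjection $\mathrm{FK}(P)\to M$ with $P$ elementary. Its kernel is an exact module, by the long exact homology sequence. By (c), the groups of the kernel are subgroups of free abelian groups, so they are free. By Proposition 3, the kernel is a free module. Using (b), we get an elementary $Q$, a morphism $d\colon Q\to P$, and a projective resolution
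$$0\to\mathrm{FK}(Q)\xrightarrow{\mathrm{FK}(d)}\mathrm{FK}(P)\to M\to0.\tag{3}$$
Complete $d$ to an exact triangle
$$Q\xrightarrow{d}P\xrightarrow{p}C\xrightarrow{w}\Sigma Q.\tag{4}$$
Then $C\in\mathcal B(X)$. Since $\mathrm{FK}(d)$ is injective, the long exact sequence identifies $\mathrm{FK}(C)$ with its cokernel $M$. **This proves part 3.**

For any $B$, applying $[-,B]$ to (4) gives an exact sequence
$$0\to\operatorname{coker}\bigl([\Sigma P,B]\to[\Sigma Q,B]\bigr)\xrightarrow{w^*}[C,B]\xrightarrow{p^*}\ker\bigl([P,B]\to[Q,B]\bigr)\to0 .$$
By (b) and (3), this is the sequence
$$0\to\operatorname{Ext}^1\bigl(\mathrm{FK}(C)[1],\mathrm{FK}(B)\bigr)\to[C,B]\xrightarrow{\mathrm{FK}}\operatorname{Hom}\bigl(\mathrm{FK}(C),\mathrm{FK}(B)\bigr)\to0.\tag{5}$$

Now let $A\in\mathcal B(X)$ and take $M=\mathrm{FK}(A)$. By (5), the isomorphism $\mathrm{FK}(C)\cong\mathrm{FK}(A)$ lifts to a morphism $C\to A$. This morphism is invertible by (F3). So we may take $C=A$ in (4) and (5). This gives the sequence of part 1 in even degree, and replacing $A$ by $\Sigma A$ gives odd degree.

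Naturality in $B$ is clear. For naturality in $A$, let $g\colon A\to A'$ be a morphism in $\mathcal B(X)$, and choose triangles (4) for $A$ and $A'$. By (a) and (b), there is $g_0\colon P\to P'$ with $p'g_0=gp$. Complete it to a morphism of triangles $(g_1,g_0,g)$. Then $\mathrm{FK}(g_1)$ and $\mathrm{FK}(g_0)$ form a map of resolutions over $\mathrm{FK}(g)$, so they compute the induced map on $\operatorname{Ext}^1$. The identity $w'g=(\Sigma g_1)w$ now gives naturality of (5). Taking $g=\mathrm{id}$ shows that (5) does not depend on the choices. **This proves part 1.**

Finally, let $A,B\in\mathcal B(X)$. An isomorphism $\mathrm{FK}(A)\cong\mathrm{FK}(B)$ lifts to $[A,B]$ by part 1, and every lift is invertible by (F3). **This proves part 2.** ∎

## 4. Classification up to isomorphism

The passage from $KK(X)$-equivalence to isomorphism is the same as in [MN2], and we claim no simplification of it. Let $X$ be a finite $T_0$-space. A *stable Kirchberg $X$-algebra* is a stable, nuclear, purely infinite C\*-algebra over $X$ for which $\operatorname{Prim}A\to X$ is a homeomorphism. Such an algebra absorbs $\mathcal O_\infty$, because its finitely many simple subquotients do and absorption passes to extensions [TW]. The following results are known.

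- A nuclear C\*-algebra $A$ over $X$ lies in $\mathcal B(X)$ if and only if every $A(\{x\})$ lies in the ordinary bootstrap class [MN1, Corollary 4.13].
- Every object of $\mathcal B(X)$ is $KK(X)$-equivalent to a stable Kirchberg $X$-algebra [MN1, Corollary 5.5].
- Every $KK(X)$-equivalence between stable Kirchberg $X$-algebras lifts to an $X$-equivariant \*-isomorphism (Kirchberg [Ki]; see also Gabe [Ga]).

Combining them with parts 2 and 3 of Theorem A gives the following.

**Corollary.** *Let $X$ be a finite $T_0$-space whose open sets form a chain. For stable Kirchberg $X$-algebras with simple subquotients in the bootstrap class, every isomorphism of filtrated K-theory lifts to an $X$-equivariant \*-isomorphism. Every exact module is the filtrated K-theory of such an algebra.*

## 5. The four-point counterexample

This section is independent of §3. Let $X=\{1,2,3,4\}$, where a non-empty set is open if and only if it contains $4$. Now $\mathrm{FK}(A)$ consists of the groups $K_*(A(Y))$ for all $Y\subseteq X$, again as a module over all natural transformations.

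**Theorem B** (Meyer–Nest [MN2, Theorem 1.2]). *There are objects of $\mathcal B(X)$ that have isomorphic filtrated K-theory but are not $KK(X)$-equivalent. In particular, by (F3), the universal coefficient theorem fails for $X$.*

The example is essentially theirs, as is the idea of composing two morphisms that vanish on $\mathrm{FK}$. The verification below needs neither their table of natural transformations nor projective resolutions.

*Proof.* **A triangle.** Let $T$ be the algebra of $C_0$-functions on a closed 2-simplex with its three vertices removed. Place the interior over $4$ and the three open edges over $1,2,3$. For $j=1,2,3$, let $T^j$ be the ideal obtained by removing the $j$-th edge. These algebras lie in $\mathcal B(X)$, by the first result quoted in §4. Let
$$q\colon T^1\oplus T^2\oplus T^3\to T$$
be the morphism in $\mathfrak{KK}(X)$ whose components are the inclusions. Let $h\colon T\to N$ be the map to its cone.

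The spectrum of $T(\{j,4\})$ is a closed half-plane, so its K-theory vanishes. Hence the boundary map from $K_1(T(\{j\}))=\mathbb Z$ to $K_0(T(\{4\}))=\mathbb Z$ is bijective. With suitable generators, for $\emptyset\ne S\subseteq\{1,2,3\}$ we get
$$K_*(T(S))=\mathbb Z^S,\qquad K_*(T(S\cup\{4\}))=\ker\bigl(\mathrm{sum}\colon\mathbb Z^S\to\mathbb Z\bigr).$$
In particular, $\mathrm{FK}(T)$ is torsion-free.

The map $\mathrm{FK}(q)$ is surjective. If $Y$ omits some $j\le3$, then $T^j(Y)=T(Y)$. For the two remaining sets $Y$, the image of $K_*(T^j(Y))$ consists of the vectors whose $j$-th coordinate is zero, and these three images generate $K_*(T(Y))$. Therefore $\mathrm{FK}(h)=0$.

**A second invariant.** Let $W$ be the cone of the morphism $E_1\oplus E_2\oplus E_3\to E_4$ whose components are the identity map of $\mathbb C$. Put $H(B)=[W,B]_*$. This is a homological functor, and (F2) gives a long exact sequence
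$$\cdots\to H(B)\to K_*(B(\{4\}))\to\bigoplus_{k=1}^3K_*(B(\{k,4\}))\to\cdots .$$
For $B=T$ the direct sum vanishes, so $H(T)\cong\mathbb Z$. For $B=T^j$ only the summand $k=j$ survives, and the map into it is bijective, so $H(T^j)=0$. Therefore $H(h)$ is an isomorphism.

**The two objects.** Complete $2\cdot\mathrm{id}_T$ to the exact triangle in the top row below. Complete $(\Sigma h)w$ to the exact triangle in the bottom row. The axioms of a triangulated category provide $u$ making the diagram commute:
$$\begin{array}{ccccccc}
T&\xrightarrow{\ 2\ }&T&\longrightarrow&A&\xrightarrow{\ w\ }&\Sigma T\\
{\scriptstyle h}\downarrow&&{\scriptstyle u}\downarrow&&\Vert&&\downarrow{\scriptstyle\Sigma h}\\
N&\longrightarrow&C&\longrightarrow&A&\longrightarrow&\Sigma N .
\end{array}$$
All these objects lie in $\mathcal B(X)$.

Since $\mathrm{FK}(T)$ is torsion-free, $\mathrm{FK}(w)=0$. So $\mathrm{FK}$ turns both rows into short exact sequences. Since $\mathrm{FK}(h)=0$, the map $\mathrm{FK}(u)$ vanishes on $2\,\mathrm{FK}(T)$. It thus descends to a homomorphism $\mathrm{FK}(A)\to\mathrm{FK}(C)$, which splits the bottom sequence. Hence
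$$\mathrm{FK}(C)\cong\mathrm{FK}(N\oplus A).$$

On the other hand, $H(u)$ is an isomorphism by the five lemma, so $H(C)\cong\mathbb Z$. But $H(N\oplus A)\cong\mathbb Z\oplus\mathbb Z/2$. So $C$ and $N\oplus A$ are not $KK(X)$-equivalent. ∎

## References

[BK] R. Bentmann and M. Köhler, *Universal coefficient theorems for C\*-algebras over finite topological spaces*, arXiv:1101.5702.

[Bo] A. Bonkat, *Bivariante K-Theorie für Kategorien projektiver Systeme von C\*-Algebren*, PhD thesis, Münster, 2002.

[DSS] I. Dell'Ambrogio, G. Stevenson and J. Šťovíček, *Gorenstein homological algebra and universal coefficient theorems*, Math. Z. 287 (2017); arXiv:1510.00426.

[Ga] J. Gabe, *Classification of $\mathcal O_\infty$-stable C\*-algebras*, Mem. Amer. Math. Soc. (2024); arXiv:1910.06504.

[Gr] P. Gabriel, *Unzerlegbare Darstellungen I*, Manuscripta Math. 6 (1972).

[Ha] N. Hashimoto, *Equivalence of categories of bivariant K-theory for C\*-algebras over topological spaces via reflection functors*, arXiv:2608.22317.

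[Ki] E. Kirchberg, *Das nicht-kommutative Michael-Auswahlprinzip und die Klassifikation nicht-einfacher Algebren*, in: C\*-Algebras (Münster, 1999), Springer, 2000.

[LH] J. Luo and G. Henselman-Petrusek, *Interval decomposition of persistence modules over a principal ideal domain*, arXiv:2310.07971.

[MN1] R. Meyer and R. Nest, *C\*-algebras over topological spaces: the bootstrap class*, Münster J. Math. 2 (2009); arXiv:0712.1426.

[MN2] R. Meyer and R. Nest, *C\*-algebras over topological spaces: filtrated K-theory*, Canad. J. Math. 64 (2012); arXiv:0810.0096.

[OY] I. Obayashi and M. Yoshiwaki, *Field choice problem in persistent homology*, Discrete Comput. Geom. 70 (2023).

[Re] G. Restorff, *Classification of non-simple C\*-algebras*, PhD thesis, Copenhagen, 2008.

[RS] J. Rosenberg and C. Schochet, *The Künneth theorem and the universal coefficient theorem for Kasparov's generalized K-functor*, Duke Math. J. 55 (1987).

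[TW] A. Toms and W. Winter, *Strongly self-absorbing C\*-algebras*, Trans. Amer. Math. Soc. 359 (2007).
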